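\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}{}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\textsf{P}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\SPD}{\textsc{Shortest Path Discovery}}
\newcommand{\MD}{\textsc{Matching Discovery}}
\newcommand{\CD}{\textsc{Vertex/Edge Cut Discovery}}

\title{Approximate solution discovery for problems in \PP:\\ an approximation scheme for shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A solution discovery problem asks to turn a placement of tokens on a graph into a feasible solution using few token slides. Grobler et al.\ [ICALP 2024] showed that this is polynomial-time solvable for spanning trees and \NP-hard for shortest paths, matchings and cuts. They asked for approximation algorithms, and for the complexity of \SPD\ on planar graphs.

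Our main result is a deterministic polynomial-time approximation scheme for \SPD\ on all undirected graphs, even with arbitrary edge lengths. Its running time is $n^{O(1/\eps^2)}$, and time $f(\eps)\,n^{o(1/\eps)}$ is impossible under Gap-ETH. The exact problem is \NP-complete on planar graphs. For \MD\ we give a $2$-approximation and rule out an approximation scheme unless $\PP=\NP$. Cuts are hard to approximate within $n^{1-\eps}$, so the four problems lie at four different levels of approximability.
\end{abstract}

\section{Introduction}

Many optimization problems arise in systems whose resources are already deployed. Finding a good solution is then only part of the task, because the resources must also be moved there. The framework of \emph{solution discovery}, due to Fellows et al.~\cite{fellows}, models the resources as tokens on a graph. The tokens slide along edges, and the aim is to reach some solution of a fixed \emph{base problem} within a given budget. For example, a group of mobile relays may have to line up along a shortest route between two stations while travelling as little as possible in total.

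Grobler et al.~\cite{grobler} studied four base problems in \PP: spanning trees, shortest paths, matchings and $s$-$t$-cuts. Only the first remains tractable under token sliding. They analyzed the parameterized complexity of the other three and proposed the design of approximation algorithms as a challenge. They also asked whether \SPD\ becomes polynomial-time solvable on planar graphs, or more generally on classes that exclude a topological minor.

Approximation is a natural goal here. The parameterized algorithms require few tokens or a small budget, and in a large system neither is available. In this work the final configuration must be an exact solution of the base problem. Only the total movement is approximated.

\subsection{Our results}

Our main result needs no assumption on the graph.

\begin{result}
For every $\eps\in(0,1)$, the optimal budget of \SPD\ can be approximated within a factor of $1+\eps$ in deterministic time $n^{O(1/\eps^2)}$. Edge lengths given in binary add a factor polynomial in the input size.
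\end{result}

We complement this with lower bounds. The first answers the question about planar graphs.

\begin{result}
\SPD\ is \NP-complete on planar graphs of maximum degree~$5$. On general graphs it has no $(1+\eps)$-approximation in time $f(\eps)\,n^{O(1)}$ unless $\textsf{FPT}=\textsf{W[1]}$, and none in time $f(\eps)\,n^{o(1/\eps)}$ unless Gap-ETH fails.
\end{result}

The remaining two problems behave differently (Table~\ref{tab}).

\begin{result}
\MD\ has a polynomial-time $2$-approximation. It is \NP-hard to approximate within any constant factor below $97/96$.
\end{result}

\begin{result}
\CD\ is \NP-hard to approximate within $n^{1-\eps}$.
\end{result}

The last statement was announced for vertex cuts, without proof, in~\cite{grobler}. We include a short proof to complete the table.

\begin{table}[ht]
\centering
\begin{tabular}{r||c|c|c|c}
 & \textsc{Spanning Tree} & \textsc{Shortest Path} & \textsc{Matching} & \textsc{Vertex/Edge Cut}\\\hline\hline
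Algorithm & exact~\cite{grobler} & PTAS & $2$ & \\\hline
Hardness & & no EPTAS & $97/96-\eps$ & $n^{1-\eps}$
\end{tabular}
\caption{Approximability of the budget in the token sliding model.}\label{tab}
\end{table}

The difficulty in \SPD\ is that distant parts of the path compete for the same tokens. A dynamic program that builds the path piece by piece seems to need the set of tokens used so far, and in a general graph this set has no short description. We avoid storing it. The unknown path is dissected into nested intervals, and we record a constant number of its vertices in each interval. A token is handled in the smallest interval around it whose recorded vertices come close to the token, relative to the length of the interval. Thus the recorded vertices themselves determine which tokens each subproblem uses. Because the path is a shortest path, this rule loses only a factor of $1+\eps$.

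\subsection{Related work}

Later work on solution discovery has addressed kernelization~\cite{kernel}, restricted graph classes~\cite{saito} and logical meta-theorems~\cite{meta,value}. We know of no earlier approximation algorithm for \SPD\ or \MD. Path discovery with separate graphs for feasibility and for movement has also been studied, see the overview in~\cite{decker}. We have not been able to compare Theorem~\ref{thm:planar} with that work.

The closest approximation results concern the movement problems of Demaine et al.~\cite{demaine}. They give an $O(n)$-approximation for the total movement needed to form an arbitrary, not necessarily shortest, $s$-$t$-path. Berman et al.~\cite{berman} give constant factors for the maximum movement. Demaine et al.\ also use weighted matching to move tokens on vertices to a matchable set, and Section~\ref{sec:m-alg} builds on this idea. Bil\`o et al.~\cite{bilo} prove hardness of approximation for moving tokens to a cut by joining gadgets with long paths, as we do in Section~\ref{sec:cuts}.

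Shifted dissections and portals are due to Arora~\cite{arora}, and were applied to assignment costs in~\cite{arr}. Kolliopoulos and Rao~\cite{kr} obtain a constant number of portals from a dissection that depends on the solution. Those algorithms need a low-dimensional Euclidean space, whereas here only the solution is one-dimensional. Our deterministic choice of shifts follows Chan~\cite{chan}. The covering instances in Section~\ref{sec:lower} follow the pattern of parameterized hardness proofs for maximum coverage and $k$-median~\cite{cgkll,manurangsi}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:paths} treats shortest paths. The approximation scheme is in Section~\ref{sec:ptas} and does not depend on the hardness proofs before it. Sections~\ref{sec:matchings} and~\ref{sec:cuts} treat matchings and cuts.

\section{Preliminaries}\label{sec:prelim}

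\paragraph{Graphs.}
Graphs are undirected and simple, $n$ is the number of vertices, and $d(u,v)$ is the distance between $u$ and $v$. Edges have length $1$, except in Section~\ref{sec:ptas}, where they have arbitrary positive integer lengths. For edges $e,f$ we write $d(e,f)$ for their distance in the line graph. Thus $d(e,f)=1+\min\{d(u,v): u\in e,\ v\in f\}$ if $e\ne f$.

\paragraph{Solution discovery.}
A \emph{configuration} is a set of vertices or a set of edges, each carrying one token. A \emph{slide} moves a token to an adjacent unoccupied vertex or edge. It costs $1$, or the length of the traversed edge if lengths are present. An instance contains a configuration $S$ of size $k$, and we identify tokens with their starting positions. Let $\cost(S,T)$ be the least total cost of slides turning $S$ into $T$. Let $\OPT$ be the minimum of $\cost(S,T)$ over all solutions $T$ of the base problem with $|T|=k$. The decision problem asks whether $\OPT\le b$.

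The following description of the cost is standard, see for example~\cite{cdp}.

\begin{lemma}\label{lem:bijection}
The value $\cost(S,T)$ is the minimum of $\sum_{x\in S}d(x,\sigma(x))$ over all bijections $\sigma\colon S\to T$. The minimum is attained by a bijection that fixes $S\cap T$ pointwise. Given $T$, an optimal sequence of slides can be found in polynomial time.
\end{lemma}
\begin{proof}
Following the tokens through a sequence of slides gives a bijection of no larger cost. Conversely, compute an optimal bijection $\sigma$. If $y\mapsto x\mapsto z$, then replacing this by $x\mapsto x$ and $y\mapsto z$ does not increase the cost. So we may assume that $\sigma$ fixes $S\cap T$.

Now take the elements $x\in S\setminus T$ in turn. Choose a shortest path from $x$ to the unoccupied position $\sigma(x)$. Move the last token on this path to its end, the preceding token to the position just vacated, and so on. This costs $d(x,\sigma(x))$ and replaces $x$ by $\sigma(x)$ in the configuration.
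\end{proof}

\paragraph{Approximation and complexity.}
An \emph{$\alpha$-approximation} returns a sequence of slides of cost at most $\alpha\cdot\OPT$ that ends in a solution, or reports correctly that no solution is reachable. A \emph{PTAS} is a polynomial-time $(1+\eps)$-approximation for every fixed $\eps>0$. It is an \emph{EPTAS} if it runs in time $f(\eps)\,n^{O(1)}$ for a computable $f$.

We use Gap-ETH~\cite{dinur,mr} in its usual bounded-occurrence form. It asserts that there are constants $c,\eta,B>0$ for which the following task cannot be solved in time $O(2^{cm})$. Given a 3-CNF formula with $m$ clauses, in which each variable occurs at most $B$ times, distinguish the case that it is satisfiable from the case that every assignment falsifies at least $\eta m$ clauses.

\section{Shortest paths}\label{sec:paths}

An instance of \SPD\ consists of a graph $G$, distinct vertices $s,t$ and a set $S$ of $k$ vertices. The solutions are the vertex sets of shortest $s$-$t$-paths with $k$ vertices. The \emph{level} of a vertex on such a path is its distance from $s$.

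Both of our reductions use the following construction. Take a connected graph $K$, the \emph{core}, with $d_K(s,t)=k-1$. For each of $k$ tokens $x$, choose a nonempty set $E_x\subseteq V(K)$ of \emph{entries}. Let $L$ be at least the diameter of $K$. Place each token $x$ on a new vertex, and join this vertex to every vertex of $E_x$ by a new path of length $L$.

A detour through a token has length $2L$, so all shortest paths between vertices of $K$ stay in $K$. Hence $d(x,v)=L+d_K(E_x,v)$ for $v\in V(K)$. We call $d_K(E_x,v)$ the \emph{excess} of sending $x$ to $v$. By Lemma~\ref{lem:bijection}, $\OPT-kL$ is the least total excess of a bijection from the tokens to a shortest $s$-$t$-path of $K$.

\subsection{\NP-hardness on planar graphs}

\begin{theorem}\label{thm:planar}
\SPD\ is \NP-complete on planar graphs of maximum degree $5$.
\end{theorem}
\begin{proof}
Membership in \NP\ follows from Lemma~\ref{lem:bijection}. We reduce from \textsc{Planar Monotone Rectilinear 3-SAT}, which is \NP-complete~\cite{dbk}. Here each of the $m$ clauses has at most three literals, all positive or all negative. The formula comes with a plane drawing in which the variables are segments of a horizontal line, positive clauses lie above the line, and negative clauses lie below it.

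\emph{The core.} Take junction vertices $s=v_0,v_1,\dots,v_N=t$. For the $i$-th variable, join $v_{i-1}$ to $v_i$ by an upper and a lower path of equal length. Reserve a \emph{site} on the upper path for each positive occurrence and on the lower path for each negative occurrence, in the order given by the drawing. Add dummy sites until both paths have equally many. Let $2R$ be the total number of sites and put $D=3R+3$. Make the paths long enough that the levels of all sites and junctions are pairwise at least $D$ apart.

Consider a site at level $l$. Let $p_{l-1},p_l,p_{l+1}$ be the vertices of its own path at these levels, and let $\bar p_l$ be the vertex at level $l$ of the opposite path. Join $\bar p_l$ to $p_{l-1}$ and to $p_{l+1}$ by new paths of length~$2$. These connections change the level by only $1$, so no shortest $s$-$t$-path uses them. Shortest paths therefore correspond to assignments, with the upper path meaning true. A site is \emph{active} if the chosen path contains $p_l$. There are always exactly $R$ active sites.

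\emph{The tokens.} Each level without a site gets a \emph{filler} token, whose entries are the one or two path vertices of that level. A clause with sites at levels $l_1<\dots<l_j$ gets one \emph{strict} token with entries $p_{l_1},\dots,p_{l_j}$. It also gets $j-1$ \emph{lenient} tokens, the $i$-th of which has entries $p_{l_i+1}$ and $p_{l_{i+1}-1}$. A dummy site at level $l$ gets a lenient token with the single entry $p_{l+1}$. The number of tokens equals the number of levels.

Fillers and connections of length $2$ are drawn between the two paths of their variable. A strict token is drawn in place of its clause. A lenient token runs alongside it between two consecutive legs. Tokens with a single entry are pendant. The resulting graph is planar and has maximum degree $5$. We claim that total excess at most $3R-m$ is achievable if and only if the formula is satisfiable.

Given a satisfying assignment, send each filler to its own level and each strict token to an active site of its clause. These tokens have excess $0$. The lenient tokens fill the remaining sites: those to the left of the chosen site use their left entry, and the others use their right entry. A lenient token has excess $1$ at an active site and $2$ at an inactive one. The total is $(R-m)+2R$.

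Conversely, take a path $P$ and a bijection with total excess at most $3R-m$. For each token fix an entry that realizes its excess. A strict or lenient token \emph{belongs} to the site of this entry.

Exactly one token belongs to each site. Otherwise, let $l$ be the level of the first site where this fails. It is not the last site, since there are as many such tokens as sites. For each $l'$ with $l+1\le l'\le l+D-2$, the number of tokens entering at a level at most $l'$ differs from $l'+1$. So some token has its entry and its target on opposite sides of the gap between levels $l'$ and $l'+1$. This forces total excess at least $D-2>3R$, a contradiction.

The token belonging to an inactive site has excess at least $2$, because its entry is at distance at least $2$ from $P$. Now consider an active site at level $l$ to which a lenient token belongs. No token enters at $p_l$, so the token with target $p_l$ has excess at least $1$. That token does not belong to a different site, as its excess would then be at least $D-1$. Hence no token is counted twice. If $a$ strict tokens belong to active sites, the total excess is at least $2R+(R-a)$. Thus $a=m$, and every clause has a true literal.
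\end{proof}

\begin{corollary}
On a minor-closed class of graphs, \SPD\ is polynomial-time solvable if the class has bounded treewidth, and \NP-complete otherwise.
\end{corollary}
\begin{proof}
A set of $d(s,t)+1$ vertices is a solution exactly when it contains $s$ and $t$ and induces a connected subgraph. Discovery for such \textsf{MSO}-definable properties is polynomial-time solvable on graphs of bounded treewidth~\cite{meta}. A minor-closed class of unbounded treewidth contains all planar graphs~\cite{rs}.
\end{proof}

\subsection{Lower bounds for approximation schemes}\label{sec:lower}

A \emph{selection instance} consists of a set $U$ of size $N$ and nonempty families $\mathcal F_1,\dots,\mathcal F_h$ of subsets of $U$, where $h\le N$. All sets in $\mathcal F_i$ have the same size $a_i$, we have $\sum_i a_i=N$, and every element lies in some set. A \emph{selection} picks one set from each family.

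\begin{lemma}\label{lem:selection}
From a selection instance one can compute in polynomial time an instance of \SPD\ and a number $b>0$ with the following properties. If some selection covers $U$, then $\OPT=b$. If every selection misses at least $\gamma N$ elements, then $\OPT\ge(1+\gamma/(49h))\,b$.
\end{lemma}
\begin{proof}
Put $M=\lceil N/h\rceil$ and take junctions $s=v_0,\dots,v_h=t$. For each $A\in\mathcal F_i$, join $v_{i-1}$ to $v_i$ by a new path. Its inner vertices are $M$ padding vertices, then one \emph{port} for each element of $A$, then $M$ more padding vertices. Each $u\in U$ gets a token whose entries are the ports of $u$. Each level without ports gets a token whose entries are all vertices of that level. There are $k=N+2Mh+h+1\le 7N$ tokens. The core has diameter less than $k$, so we can take $L=k$ and $b=k^2\le 49N^2$.

A selection that covers $U$ partitions it, and gives a path with total excess $0$. If a selection misses $u$, then all ports of $u$ are at distance more than $M$ from the corresponding path. In the second case the total excess is therefore at least $\gamma N^2/h$.
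\end{proof}

\begin{theorem}\label{thm:lower}
\SPD\ has no EPTAS unless $\textsf{FPT}=\textsf{W[1]}$. Under Gap-ETH it has no $(1+\eps)$-approximation with running time $f(\eps)\,n^{o(1/\eps)}$.
\end{theorem}
\begin{proof}
We give two reductions to selection instances. In both, if a family is empty or an element lies in no set, then the input is a no-instance and we reject it.

The first reduction is from the \textsf{W[1]}-hard problem \textsc{Multicolored Clique}, with $\kappa\ge2$ color classes. Give the vertices distinct Hadamard codewords $c(v)\in\{0,1\}^R$. Here $R$ is linear in the number of vertices, and any two codewords differ in $R/2$ positions. Let $U$ consist of all tuples $(i,j,r,\beta)$ with colors $i\ne j$, $1\le r\le R$ and $\beta\in\{0,1\}$. There is one family for each color and one for each pair of colors.
\begin{itemize}
\item A vertex $v$ of color $i$ gives the set of all $(i,j,r,c(v)_r)$, over all $j\ne i$ and all $r$.
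\item An edge $uw$, where $u$ has color $i$ and $w$ has color $j$, gives the set of all $(i,j,r,1-c(u)_r)$ and $(j,i,r,1-c(w)_r)$, over all $r$.
\end{itemize}
A clique gives a selection covering $U$. If there is no clique, then in every selection some chosen edge has an endpoint that differs from the chosen vertex of that color. This leaves $R/2$ elements uncovered. So Lemma~\ref{lem:selection} applies with $h\le\kappa^2$ and $\gamma=1/(4\kappa^2)$, and an EPTAS would solve the problem in \textsf{FPT} time.

For the second reduction, take a formula as in Gap-ETH and a constant $h\le m$. Split the clauses into $h$ groups of size at most $\lceil m/h\rceil$. For every variable $x$ and every two groups $i<j$ that contain it, create elements $(x,i,j,0)$ and $(x,i,j,1)$. The family of a group has one set for each assignment to its variables that satisfies its clauses. An assignment with $x=\beta$ contains $(x,i,j,\beta)$ if it is for group $i$, and $(x,i,j,1-\beta)$ if it is for group $j$. To ensure $N\ge h$, give each group one further element that lies in all its sets. Then $N\le(3B^2+1)m$.

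A satisfying assignment gives a selection covering $U$. In a no-instance, every selection is inconsistent on at least $\eta m/B$ variables, and each of these leaves an element uncovered. So Lemma~\ref{lem:selection} applies with a constant $\gamma>0$ that does not depend on $h$. The graph has $2^{3m/h}m^{O(1)}$ vertices, and $\eps=\gamma/(50h)$ separates the two cases. For a sufficiently large constant $h$, the assumed running time is $O(2^{cm})$.
\end{proof}

\subsection{The approximation scheme}\label{sec:ptas}

\begin{theorem}\label{thm:ptas}
For every $\eps\in(0,1)$, \SPD\ with positive integer edge lengths has a deterministic $(1+\eps)$-approximation. Its running time is $n^{O(1/\eps^2)}$ times a polynomial in the input size.
\end{theorem}

We may assume that $G$ is connected. We first rewrite the cost as the cost of entering the path plus the cost of moving along it. We then restrict where each token may enter, show that the restriction is cheap, and solve the restricted problem exactly.

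\subsubsection{Lines and plans}

Let $\Lambda=d(s,t)$. Subdivide all edges into edges of length $1$, and attach an infinite ray to each of $s$ and $t$. We never build this graph explicitly. A new vertex is specified by an edge or ray and an offset, and its distances are easy to compute. Put $\chi(v)=1$ if $v\in V(G)$ and $\chi(v)=0$ otherwise.

For $0\le l\le\Lambda$, let $V_l$ be the set of vertices at distance $l$ from $s$ and $\Lambda-l$ from $t$. For $l<0$, let $V_l$ consist of the vertex at distance $-l$ along the ray at $s$. For $l>\Lambda$, let it consist of the vertex at distance $l-\Lambda$ along the ray at $t$. Each edge of $G$ has at most one subdivision vertex in $V_l$, so $|V_l|\le n^2$.

A \emph{line} is a path $P=(p_l)_{l\in\mathbb Z}$ with $p_l\in V_l$ for all $l$. Lines correspond to shortest $s$-$t$-paths of $G$, and they satisfy $d(p_l,p_{l'})=|l-l'|$. Let $Z(P)=\{l:\chi(p_l)=1\}\subseteq[0,\Lambda]$.

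For $x\in V(G)$ put $\lambda(x)=\min\{d(s,x),\Lambda\}$. For every line and every $l$, the triangle inequality gives
\begin{equation}\label{eq:level}
|\lambda(x)-l|\le d(x,p_l)
\qquad\text{and hence}\qquad
d(x,p_{\lambda(x)})\le 2\,d(x,p_l).
\end{equation}

\begin{definition}
A \emph{plan} is a line $P$ with $|Z(P)|=k$ together with a map $e\colon S\to\mathbb Z$. Its \emph{value} is
\[
\sum_{x\in S}d(x,p_{e(x)})+\sum_{l\in\mathbb Z}|f_l|,
\qquad\text{where}\quad
f_l=|\{x\in S: e(x)<l\}|-|\{z\in Z(P): z<l\}|.
\]
\end{definition}

In a plan, token $x$ enters the line at level $e(x)$, and $f_l$ is the net number of tokens that move from level $l-1$ to level $l$. Note that $|f_l|\le k$.

\begin{lemma}\label{lem:plan}
The value of a plan $(P,e)$ is the minimum, over all bijections $\tau\colon S\to Z(P)$, of
\[
\sum_{x\in S}\bigl(d(x,p_{e(x)})+|e(x)-\tau(x)|\bigr).
\]
In particular, the shortest path corresponding to $P$ can be reached at a cost of at most this value.
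\end{lemma}
\begin{proof}
For every $\tau$ and $l$, at least $|f_l|$ tokens have exactly one of $e(x)$ and $\tau(x)$ smaller than $l$. An order-preserving bijection attains this bound for all $l$ at once. This proves the first statement. The second follows from the triangle inequality and Lemma~\ref{lem:bijection}.
\end{proof}

\subsubsection{Portals and homes}

Let $q$ be the least power of two with $q\ge 70/\eps$, and let $H$ be the least integer with $2^H>\Lambda$. All intervals below are intervals of integers. For a \emph{shift} $i\in\{0,\dots,q\}$, put
\[
z_i=\frac{i\,2^H}{q+1}.
\]
The \emph{root} is the interval $[\lceil z_i\rceil-2^H,\ \lceil z_i\rceil+2^H)$, which contains $[0,\Lambda]$. Halving it repeatedly, down to single integers, gives a binary tree of intervals that we call the \emph{dissection}.

\begin{lemma}\label{lem:shift}
Let $l,l'\in[0,\Lambda]$ and $0\le j\le H$. For a uniformly random shift, the probability that $l$ and $l'$ lie in different intervals of size $2^j$ is at most $|l-l'|/2^j+1/q$.
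\end{lemma}
\begin{proof}
Let $l<l'$. They are separated exactly when some $y\in z_i+2^j\mathbb Z$ satisfies $l<y\le l'$. Since $q+1$ is odd, the $q+1$ sets $z_i+2^j\mathbb Z$ partition $\frac{2^j}{q+1}\mathbb Z$. At most $(l'-l)(q+1)/2^j+1$ points of the latter set lie in the given range.
\end{proof}

The \emph{portals} of an interval $I$ are equally spaced levels of $I$, starting at $\min I$, with spacing $\max\{1,|I|/q^2\}$. Denote their set by $\Pi(I)$. We use three immediate properties:
\begin{itemize}
\item $I$ has at most $q^2$ portals;
\item every level in $I$ is within $|I|/q^2$ of a portal of $I$;
\item a portal of $I$ is also a portal of the child of $I$ that contains it.
\end{itemize}

\begin{definition}
Fix a line $P$ and a shift. The root \emph{owns} all tokens. Any other interval $I$ \emph{owns} a token $x$ if
\[
\lambda(x)\in I\qquad\text{and}\qquad d(x,p_l)\le |I|/q\ \text{ for some } l\in\Pi(I).
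\]
The \emph{home} $I(x)$ is the smallest interval that owns $x$. A plan $(P,e)$ is \emph{regular} if $e(x)\in\Pi(I(x))$ for all $x\in S$.
\end{definition}

The set of tokens owned by $I$ depends only on the vertices of $P$ at the portals of $I$. The next lemma shows that these sets are nested, and that the size of a home barely depends on the shift.

\begin{lemma}\label{lem:home}
Let $x\in S$ and put $\rho_x=d(x,p_{\lambda(x)})$.
\begin{enumerate}
\item[(a)] If a child of $I$ owns $x$, then $I$ owns $x$.
\item[(b)] If $|I(x)|=1$, then $x=p_{\lambda(x)}$. Otherwise $|I(x)|<4q\rho_x$.
\item[(c)] If $I(x)$ is not the root, then $|I(x)|\ge q\rho_x/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Some portal $l$ of the child has $d(x,p_l)\le|I|/(2q)$. Choose $l'\in\Pi(I)$ within $|I|/q^2$ of $l$. Then $d(x,p_{l'})\le |I|/(2q)+|I|/q^2\le|I|/q$.

(b) If $|I(x)|=1$, then $\rho_x\le 1/q<1$, so $\rho_x=0$. Otherwise let $J$ be the child of $I(x)$ that contains $\lambda(x)$, and choose $l\in\Pi(J)$ within $|J|/q^2$ of $\lambda(x)$. Since $J$ does not own $x$,
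\[
|J|/q<d(x,p_l)\le\rho_x+|J|/q^2 .
\]
Hence $\rho_x>|J|/(2q)=|I(x)|/(4q)$.

(c) Some portal $l$ has $d(x,p_l)\le|I(x)|/q$. By~\eqref{eq:level}, $\rho_x\le 2|I(x)|/q$.
\end{proof}

\begin{lemma}\label{lem:structure}
If a solution exists, then for some shift there is a regular plan of value at most $(1+\eps)\,\OPT$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bijection} there are a line $P$ and a bijection $\tau\colon S\to Z(P)$ such that the distances $d_x=d(x,p_{\tau(x)})$ sum to $\OPT$. Fix both before choosing the shift. By~\eqref{eq:level},
\[
|\lambda(x)-\tau(x)|\le d_x\qquad\text{and}\qquad\rho_x\le 2d_x .
\]
Choose the shift uniformly at random. For each token $x$, with home $I=I(x)$, we choose $e(x)\in\Pi(I)$ and bound its \emph{loss}
\[
d(x,p_{e(x)})+|e(x)-\tau(x)|-d_x .
\]

\emph{Case 1: $|I|=1$.} Put $e(x)=\lambda(x)$. Since $x=p_{\lambda(x)}$, the loss is $0$.

\emph{Case 2: $|I|>1$ and $\tau(x)\in I$.} Let $e(x)$ be a portal within $|I|/q^2$ of $\tau(x)$. By Lemma~\ref{lem:home}(b), the loss is at most
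\[
2|I|/q^2\le 8\rho_x/q\le 16\,d_x/q .
\]

\emph{Case 3: $|I|>1$ and $\tau(x)\notin I$.} Then $I$ is not the root, so we can choose a portal $e(x)$ with $d(x,p_{e(x)})\le|I|/q$. As $P$ is a shortest path,
\[
|e(x)-\tau(x)|=d(p_{e(x)},p_{\tau(x)})\le |I|/q+d_x .
\]
The loss is therefore at most $2|I|/q$.

In Case 3, Lemma~\ref{lem:home} shows that $|I|=2^j$ with $j\le H$ and $q\rho_x/2\le 2^j<4q\rho_x$. At most three values of $j$ satisfy this, and they do not depend on the shift. For each of them, Case 3 requires that $\lambda(x)$ and $\tau(x)$ lie in different intervals of size $2^j$. By Lemma~\ref{lem:shift}, Case 3 contributes at most
\[
\sum_j \frac{2\cdot 2^j}{q}\Bigl(\frac{d_x}{2^j}+\frac1q\Bigr)
\le 3\Bigl(\frac{2d_x}{q}+\frac{8\rho_x}{q}\Bigr)\le\frac{54\,d_x}{q}
\]
to the expected loss of $x$.

So the expected loss of $x$ is at most $70\,d_x/q\le\eps d_x$. For some shift the total loss is at most $\eps\,\OPT$, and Lemma~\ref{lem:plan} bounds the value of $(P,e)$ as claimed.
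\end{proof}

\subsubsection{The dynamic program}

\begin{lemma}\label{lem:dp}
For a given shift, one can compute a regular plan of minimum value, or determine that none exists, in time $n^{O(q^2)}$ times a polynomial in the input size.
\end{lemma}
\begin{proof}
A \emph{state} of an interval $I=[\alpha,\beta)$ consists of
\begin{itemize}
\item a vertex $u_l\in V_l$ for each $l\in\Pi(I)\cup\{\beta\}$,
\item an integer $m_l\in[0,2k+1]$ for each $l\in\Pi(I)$, and
\item two integers $g_\alpha,g_\beta\in[-k,k]$.
\end{itemize}
The number $m_l$ counts the tokens that enter at $l$ and whose home is a proper ancestor of $I$. We put $m_l=0$ for $l\in I\setminus\Pi(I)$. The vertices $u_l$ determine the set $O$ of tokens owned by $I$.

A \emph{realization} of the state has two parts. The first is a path $p_\alpha,\dots,p_\beta$ with $p_l\in V_l$ that passes through all the vertices $u_l$. This path determines the home $I(x)\subseteq I$ of every $x\in O$. The second is a choice of $e(x)\in\Pi(I(x))$ for every $x\in O$. We require that the numbers
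\[
f_\alpha=g_\alpha,\qquad f_{l+1}=f_l+m_l+|e^{-1}(l)|-\chi(p_l)\quad(l\in I)
\]
all lie in $[-k,k]$ and that $f_\beta=g_\beta$. The value of the realization is
\[
\sum_{x\in O}d(x,p_{e(x)})+\sum_{l\in I}|f_l| .
\]
For each state we compute the least value of a realization, or $\infty$ if there is none.

Consider the states of the root with all $m_l=0$ and $g_\alpha=g_\beta=0$. Here $O=S$, and the condition $f_\beta=0$ says that the path contains exactly $k$ vertices of $G$. So the realizations of these states are exactly the regular plans, with the same values.

\emph{Base cases.} If $|I|=1$, a state has at most one realization, which we evaluate directly. We also stop at every interval that contains no number $\lambda(v)$ with $v\in V(G)$. Such an interval owns no tokens, and all vertices at its levels are subdivision or ray vertices. Hence $u_\alpha$ determines the path up to level $\beta$, and $f_l$ changes only at portals. Again there is at most one realization, and it can be checked and evaluated in polynomial time.

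\emph{Recurrence.} Let $I$ have children $I_1=[\alpha,\mu)$ and $I_2=[\mu,\beta)$, and fix a state of $I$. Consider a pair of states of the children, with counters $m'_l$ and owned sets $O_1,O_2$. Call the pair \emph{compatible} if
\begin{enumerate}
\item the three states agree on $u_l$ and $g_l$ wherever two of them specify the same entry, in particular at $\mu$;
\item $m'_l=0$ for $l\notin\Pi(I)$, and $c_l:=m'_l-m_l\ge0$ for $l\in\Pi(I)$.
\end{enumerate}
We only consider children's states of finite value. For any realizations of them, Lemma~\ref{lem:home}(a) shows that $O_1$ and $O_2$ are subsets of $O$ and that the tokens with home $I$ are exactly those in
\[
X=O\setminus(O_1\cup O_2).
\]
The sets $O_1$ and $O_2$ are disjoint because $I_1$ and $I_2$ are. Compute a map $e\colon X\to\Pi(I)$ that sends exactly $c_l$ tokens to each portal $l$ and minimizes $\sum_{x\in X}d(x,u_{e(x)})$. This is a minimum-cost bipartite matching problem, with value $\infty$ if $\sum_l c_l\ne|X|$. We claim that the value of the state of $I$ is the minimum, over all compatible pairs, of this matching cost plus the values of the two children's states.

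Given a compatible pair, concatenate the paths of two optimal realizations and combine the three maps $e$. Every token of $O$ receives exactly one entry, at a portal of its home. Since $m'_l=m_l+c_l$, the numbers $f_l$ are the same as in the children. We obtain a realization for $I$ with the claimed value.

Conversely, take a realization for $I$. Let $c_l$ count the tokens with home $I$ that enter at $l$. The bounds $|f_l|,|f_{l+1}|\le k$ give $m_l+c_l\le2k+1$. Restrict the realization to the children, with $m'_l=m_l+c_l$ and $g_\mu=f_\mu$. This gives realizations of a compatible pair and a feasible map on $X$, and their values add up to the original value. The claim follows.

\emph{Running time.} At most $n$ intervals of each size are not base cases, so we visit $O(nH)$ intervals. Each has $n^{O(q^2)}$ states, and each triple of states is processed in polynomial time. An optimal plan is recovered by backtracking.
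\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Apply Lemma~\ref{lem:dp} to all $q+1$ shifts and keep the best plan. By Lemma~\ref{lem:structure}, if a solution exists, then a plan is found and its value is at most $(1+\eps)\,\OPT$. Lemmas~\ref{lem:plan} and~\ref{lem:bijection} turn it into a sequence of slides of no larger cost. Since $q=O(1/\eps)$, the running time is as stated.
\end{proof}

\section{Matchings}\label{sec:matchings}

In \MD\ the $k$ tokens lie on edges, and the solutions are the matchings of size $k$.

\subsection{Hardness of approximation}

\begin{theorem}
It is \NP-hard to approximate \MD\ within any constant factor smaller than $97/96$.
\end{theorem}
\begin{proof}
We start from a formula with $m$ clauses of exactly three literals each. For every $\eta>0$ it is \NP-hard to distinguish satisfiable formulas from those in which every assignment falsifies at least $(1/8-\eta)m$ clauses~\cite{hastad}.

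For a variable with $r$ occurrences, take a cycle $b_1w_1b_2w_2\dots b_{2r}w_{2r}$, with indices modulo $2r$. Its two perfect matchings $\{b_iw_i\}_i$ and $\{w_{i-1}b_i\}_i$ represent true and false. The $i$-th occurrence has the \emph{black port} $b_{2i}$. Its \emph{white port} is $w_{2i}$ if it is positive and $w_{2i-1}$ if it is negative. If the literal is true, its two ports are matched to each other. If it is false, its white port is matched to some $b_j$ with $j$ odd.

To add a \emph{mobile token} with a set $E$ of entries, add a path $y'yzz'$ with tokens on all three edges, and join $z$ to all vertices of $E$. The mobile token is the one on $yz$. Each $b_j$ with $j$ odd gets a \emph{private} mobile token with the single entry $b_j$. Each clause gets one \emph{strict} mobile token, whose entries are its three white ports, and two \emph{lenient} ones, whose entries are its three black ports.

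There are $6m$ mobile tokens, $18m$ tokens in total and $36m$ vertices. So every solution is a perfect matching. It contains all pendant edges $y'y$ and $zz'$ and a perfect matching of every cycle, and thus encodes an assignment. By Lemma~\ref{lem:bijection} we may assume that the tokens on pendant edges stay. A mobile token pays $2$ if its target contains one of its entries. Otherwise it pays at least $3$, and we call it \emph{late}.

Given a satisfying assignment, send each strict token to the edge between the ports of a true literal. Send the lenient tokens to the matching edges at the other two black ports of the clause, and each private token to the matching edge at its entry. This costs $12m$.

Now take any solution and a clause that its assignment falsifies. If the strict token of this clause is not late, then its target is the matching edge at some $b_j$ with $j$ odd. In that case the private token of $b_j$ is late. Different clauses give different late tokens, because targets are distinct. In a no-instance the cost is therefore at least $12m+(1/8-\eta)m$.
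\end{proof}

\subsection{A $2$-approximation}\label{sec:m-alg}

Split every token $uv\in S$ into two \emph{half-tokens}, located at $u$ and at $v$. For a matching $M$ of size $k$, let $N(M)=|M\setminus S|$. Let $T(M)$ be half the least total distance of a bijection from the $2k$ half-tokens to the vertices covered by $M$.

\begin{lemma}\label{lem:half}
We have $\max\{N(M),T(M)\}\le\cost(S,M)\le N(M)+T(M)$.
\end{lemma}
\begin{proof}
Clearly $N(M)\le\cost(S,M)$. For edges $e\ne f$, a closest pair of endpoints is at distance $d(e,f)-1$, and the other two endpoints are at distance at most $d(e,f)+1$. So every bijection $S\to M$ gives a bijection of half-tokens of at most twice the cost. Hence $T(M)\le\cost(S,M)$.

For the upper bound, take an optimal bijection of half-tokens. By the exchange used in Lemma~\ref{lem:bijection}, we may assume that the halves of all edges in $S\cap M$ stay where they are. The other half-tokens define a $2$-regular bipartite multigraph between $S\setminus M$ and $M\setminus S$, which splits into two perfect matchings. If a half-token goes from $u\in e$ to $v\in f$, then $d(e,f)\le1+d(u,v)$. The two resulting bijections therefore cost at most $2N(M)+2T(M)$ together, and we take the cheaper one.
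\end{proof}

\begin{theorem}
\MD\ has a polynomial-time $2$-approximation.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:half} it suffices to minimize $N(M)+T(M)$. Give each edge of $G$ weight $0$ if it is in $S$ and weight $1$ otherwise. For every vertex $v$, add a vertex $v'$ and an edge $vv'$ of weight $0$. For every half-token, located at $u$ say, add a vertex and join it to each $v'$ by an edge of weight $d(u,v)/2$, provided this distance is finite.

In a perfect matching of this graph, the half-tokens are matched to $2k$ vertices $v'$. Exactly the corresponding vertices $v$ are then matched inside $G$. So perfect matchings correspond to matchings $M$ of size $k$ in $G$ together with a bijection from the half-tokens to the vertices of $M$. A minimum-weight perfect matching, computable in polynomial time, minimizes $N(M)+T(M)$.
\end{proof}

\section{Vertex/edge cuts}\label{sec:cuts}

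In \CD\ the solutions are the sets of $k$ edges, or of $k$ vertices other than $s$ and $t$, that meet every $s$-$t$-path. They need not be minimal.

\begin{theorem}
For every $\eps>0$, it is \NP-hard to approximate \CD\ within $n^{1-\eps}$.
\end{theorem}
\begin{proof}
We reduce from 3-SAT in which every clause is all-positive or all-negative, and treat edge cuts first. Let $k$ be the number of occurrences of literals and put $D=k^{\lceil4/\eps\rceil}$. To \emph{tie} two vertices is to join them by $k+1$ new paths of length $D$. No solution separates tied vertices.

Take $s$, $t$ and one vertex for each variable. For each clause, take a star with one leaf per literal, and tie each leaf to its variable. Tie the center to $s$ if the clause is positive and to $t$ otherwise. Put tokens on all but one edge of the star. Put one spare token on the last edge of a new path of length $D$ hanging from the center. Moving the spare tokens into their stars gives a solution, so $\OPT$ is finite.

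Under a satisfying assignment, the star edges of the false literals form a cut. Each star has an edge outside this cut, so one slide per star suffices, and $\OPT\le k$.

Now suppose that the formula is unsatisfiable, and take any solution. Set a variable to true if it is still connected to $s$ after the solution is deleted. Some clause is falsified, and all edges of its star belong to the solution. One of their tokens started outside the star, so $\OPT\ge D$.

For vertex cuts, subdivide each star edge and use the subdivision vertices as token positions. Put each spare token on the last vertex of its path. Replace each variable vertex, center and leaf by $k+1$ twins. The same argument gives $\OPT\le2k$ or $\OPT\ge D$. In both versions $D\le n=O(k^2D)$, so $D/(2k)>n^{1-\eps}$ for large $k$.
\end{proof}

\section*{Conclusion and future work}

The three \NP-hard discovery problems of~\cite{grobler} separate once the budget is approximated. Shortest paths admit an approximation scheme on every graph, matchings admit a constant factor but no scheme, and cuts admit no factor $n^{1-\eps}$. Planarity does not make \SPD\ exactly solvable.

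Two quantitative gaps remain. Under Gap-ETH, the best exponent of $n$ in a scheme for \SPD\ lies between order $1/\eps$ and order $1/\eps^2$. The best ratio for \MD\ lies between $97/96$ and $2$. We also do not know whether \SPD\ has an EPTAS on planar graphs. Finally, our scheme uses symmetric distances, and it uses the same lengths to define shortest paths and to price slides. It does not cover directed movement or a separate movement graph.

\end{document}
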